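\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Strichartz Estimates]{A Short Proof of Strichartz Estimates for the
Charge Transfer Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.~Chen's Strichartz estimates for scattering states of
\[
\partial_{tt}u-\Delta u+\sum_{j=1}^{m}V_{j}(x-v_{j}t)u=0
\]
in $\R^{3}$. The underlying weighted estimate comes from one absorption
argument, in which every potential is followed up to the same proper time.
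No decomposition into channels is needed, and the only result used about the
individual potentials is the classical limiting absorption principle, together
with standard facts on eigenfunctions. We also recover the energy bound, local
energy decay, the endpoint estimates and scattering. The endpoint estimates
follow from a stronger fact: a scattering state differs from the free wave with
the same data by a function in $L_{t}^{2}L_{x}^{\infty}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the equation
\begin{equation}\label{eq:main}
\partial_{tt}u-\Delta u+\sum_{j=1}^{m}V_{j}(x-v_{j}t)u=0,
\qquad u(x,0)=g(x),\quad u_{t}(x,0)=f(x),
\end{equation}
in $\R^{3}$. The potentials decay at infinity and travel with distinct
velocities $v_{j}$, all slower than light. Each potential may have bound states,
and these produce exponentially growing solutions. Chen \cite{Chen} proved that
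a solution whose bound state components tend to zero obeys the Strichartz
estimates of the free equation. Our purpose is to prove this theorem, and the
estimates that accompany it, by a much shorter argument.

\subsection{Historical background}

A free wave in $\R^{3}$ with finite energy belongs to $L_{t}^{p}L_{x}^{q}$ when
$p>2$ and $\frac1p+\frac3q=\frac12$, see Ginibre--Velo \cite{GV} and Keel--Tao
\cite{KT}. Klainerman--Machedon \cite{KM} showed that the endpoint
$L_{t}^{2}L_{x}^{\infty}$ fails. Two substitutes are available. One may weaken
the norm in the angular variable, as in Machihara--Nakamura--Nakanishi--Ozawa
\cite{MNNO}, or one may use the reversed norm $L_{x}^{\infty}L_{t}^{2}$.
Beceanu--Goldberg \cite{BG} proved both Strichartz and reversed Strichartz
estimates for one stationary potential. The principle that a weighted
$L_{t,x}^{2}$ bound yields Strichartz estimates comes from Kato's theory of
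smooth perturbations \cite{Kato2} and from Rodnianski--Schlag \cite{RS}.

\smallskip

Charge transfer models were first studied for the Schr\"odinger equation. Yajima
\cite{Ya} and Hagedorn \cite{Ha} proved asymptotic completeness, and
Rodnianski--Schlag--Soffer \cite{RSS} proved dispersive estimates. Strichartz
estimates were obtained by Chen \cite{ChenS} and Deng--Soffer--Yao \cite{DSY}.

\smallskip

For the wave equation, one moving potential is treated in \cite{ChenM} and
several in \cite{Chen}. The proof in \cite{Chen} first compares energies in
different Lorentz frames. It then extends the estimates of \cite{BG} to slanted
lines and to truncated Duhamel integrals, and constructs truncated evolutions
for the bound states. Finally it runs a bootstrap for two reversed norms in each
of three channels. Chen--Jendrej \cite{CJ} handle Klein--Gordon equations with
more general trajectories. They also use channels and a bootstrap, combined with
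an exponential dichotomy.

\subsection{Charge transfer model and main results}

Put $\gamma_{j}=(1-|v_{j}|^{2})^{-1/2}$. Let $\Lambda_{j}$ be the linear map of
$\R^{3}$ that multiplies $v_{j}$ by $\gamma_{j}$ and fixes the vectors
orthogonal to $v_{j}$. The rest frame of the $j$th potential has coordinates
\begin{equation}\label{eq:frame}
y_{j}=\Lambda_{j}(x-v_{j}t),\qquad\tau_{j}=\gamma_{j}(t-v_{j}\cdot x).
\end{equation}
We call $\tau_{j}$ the $j$th proper time. We write $u^{(j)}(y,\tau)$ for the
function $u$ expressed in these coordinates.

\begin{defn}\label{def:model}
Equation \eqref{eq:main} is a \emph{charge transfer model} if the vectors
$v_{j}\in\R^{3}$ are distinct, $|v_{j}|<1$, and the following hold for each $j$.

1) $V_{j}$ is real and measurable, and $|V_{j}(x)|\lesssim\jb{x}^{-\alpha}$
with $\alpha>3$.

2) Zero is neither an eigenvalue nor a resonance of
$H_{j}=-\Delta+V_{j}(\Lambda_{j}^{-1}y)$. That is, $H_{j}\psi=0$ has no nonzero
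solution such that $\jb{y}^{-\sigma}\psi\in L^{2}$ for all $\sigma>\frac12$.
\end{defn}

We assume this throughout. For $(g,f)\in\dot{H}^{1}\times L^{2}$, Picard
iteration gives a unique solution with
$(u,u_{t})\in C(\R;\dot{H}^{1}\times L^{2})$. Let $u_{0}$ be the free wave with
the same data, and set
\[
\cE:=\|f\|_{L^{2}}+\|g\|_{\dot{H}^{1}}.
\]
Let $P_{b}(H_{j})=\sum_{\phi}\jb{\cdot,\phi}\phi$, where $\phi$ runs over an
orthonormal basis of the bound states of $H_{j}$.

\begin{defn}[Scattering states, \cite{Chen}]\label{def:scat}
A solution $u$ of \eqref{eq:main} is a \emph{scattering state} if
\[
\big\|P_{b}(H_{j})u^{(j)}(\tau)\big\|_{L^{2}}\to0
\quad\text{as }\tau\to\infty,\qquad1\leq j\leq m.
\]
\end{defn}

A null set of times $\tau$ may be disregarded in this limit. Remark
\ref{rem:defined} shows that the projections make sense. The main theorem is the
following.

\begin{thm}[Strichartz estimates]\label{thm:stri}
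Every scattering state satisfies
\[
\|u\|_{L_{t}^{p}([0,\infty),L_{x}^{q})}\lesssim_{p}\cE
\qquad\text{for }p>2,\quad\frac1p+\frac3q=\frac12.
\]
\end{thm}

The same proof controls the derivatives $\partial u=(\nabla u,u_{t})$.

\begin{thm}[Energy estimate and local energy decay]\label{thm:energy}
For every scattering state, every $\sigma>\frac12$ and every $\mu\in\R^{3}$ with
$|\mu|<1$,
\[
\sup_{t\geq0}\|\partial u(t)\|_{L^{2}}\lesssim\cE,\qquad
\big\|\jb{x-\mu t}^{-\sigma}\partial u\big\|_{L_{t}^{2}([0,\infty),L_{x}^{2})}
\lesssim_{\mu,\sigma}\cE.
\]
\end{thm}

At the endpoint, the only obstruction to the estimate is the free wave.

\begin{thm}[Endpoint estimates]\label{thm:end}
Every scattering state satisfies
\begin{equation}\label{eq:trueend}
\|u-u_{0}\|_{L_{t}^{2}([0,\infty),L_{x}^{\infty})}\lesssim\cE.
\end{equation}
Moreover, for $1\leq p<\infty$ and $|\mu|<1$,
\begin{equation}\label{eq:ends}
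\|u\|_{L_{t}^{2}([0,\infty),L_{r}^{\infty}L_{\omega}^{p})}\lesssim_{p}\cE,
\qquad
\sup_{x\in\R^{3}}\int_{0}^{\infty}|u(x+\mu t,t)|^{2}\,dt\lesssim_{\mu}\cE^{2}.
\end{equation}
\end{thm}

\begin{cor}[Boundedness of the total energy]\label{cor:total}
For every scattering state,
\[
\sup_{t\geq0}\Big|\int|\partial u|^{2}
+\sum_{j}V_{j}(x-v_{j}t)|u|^{2}\,dx\Big|\lesssim\cE^{2}.
\]
\end{cor}

These statements contain all the results in the introduction of \cite{Chen},
namely Theorems 1.5--1.9 and Corollary 1.10. They are written there for $m=2$
and $v_{1}=0$, and the last one assumes $\nabla V_{2}\in L^{1}$. Estimate
\eqref{eq:trueend} does not appear in \cite{Chen}. We also prove the scattering
theorem of that paper. We do not discuss its extensions to inhomogeneous
equations.

\subsection{Main ideas}

Everything follows from the weighted estimate
\begin{equation}\label{eq:goal}
\int_{0}^{\infty}\!\!\int_{\R^{3}}w|u|^{2}\,dxdt\lesssim\cE^{2},\qquad
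w:=\max_{j}w_{j},\quad w_{j}:=\jb{y_{j}}^{-\alpha}.
\end{equation}
We split the Duhamel integral into the waves $h_{j}$ emitted by the individual
potentials at late times. In its own rest frame, $h_{j}$ solves a wave equation
with the stationary operator $H_{j}$, driven by the remainder $u-h_{j}$. Three
observations then give \eqref{eq:goal}.

\smallskip

First, the influence of one potential on another is measured by the free
propagator alone. Its kernel is positive, and it maps $w_{j}$ to a Newtonian
potential in the $j$th frame. The Cauchy--Schwarz inequality therefore gains a
factor $t^{-1}$ in the squared weighted norm.

\smallskip

Second, on a slab $0<\tau_{j}<S$ the bound states are controlled by their size
near $\tau_{j}=S$. This is the quantity that Definition \ref{def:scat} sends to
zero, so no stability condition has to be imposed at time zero.

\smallskip

Third, the slabs of the different frames fit together if they all have the same
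height $S$. The reason is the identity
\begin{equation}\label{eq:interval}
\tau_{j}^{2}-|y_{j}|^{2}=t^{2}-|x|^{2},
\end{equation}
whose right side does not depend on $j$. At any point of the forward light cone,
the potential with the smallest proper time is thus also the nearest one. This
closes the estimate on a bounded region, where all norms are finite a priori.

\smallskip

Several ingredients have precedents. The splitting into the $h_{j}$ is Faddeev's
decomposition, versions of which are used for Schr\"odinger charge transfer
models in \cite{Ya,Ha}. Estimates with a term at the final time, which allow for
unstable modes, are the two point local energy estimates of
Metcalfe--Sterbenz--Tataru \cite{MST}. Kadar \cite{Kad} constructs
multi-solitons using hypersurfaces that are flat near each soliton. The
reduction to \eqref{eq:goal}, the free estimate along slanted lines, and the
duality argument for the energy and for scattering are as in \cite{Chen}. The
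use of Huygens' principle for local energy decay follows Keel--Smith--Sogge
\cite{KSS}. Our contribution is to close the weighted estimate through the three
observations above, and to prove \eqref{eq:trueend}.

\smallskip

From the literature we take only the free Strichartz estimates (Theorem
\ref{thm:free}) and the classical spectral theory of one stationary potential
(Theorem \ref{thm:lap}). No result about moving potentials is quoted.

\subsection*{Notation}

We write $\jb{x}=(1+|x|^{2})^{1/2}$, $A=\sqrt{-\Delta}$ and
\[
W_{j}(x,t)=V_{j}(x-v_{j}t),\qquad W=\sum_{j}W_{j}.
\]
Since $|x-v_{j}t|\leq|y_{j}|\leq\gamma_{j}|x-v_{j}t|$, we have
$|W_{j}|\lesssim w_{j}\simeq\jb{x-v_{j}t}^{-\alpha}$. Integrals with no
indicated variable are over space-time, and suprema of measurable functions are
essential suprema. The norm $L_{r}^{\infty}L_{\omega}^{p}$ refers to polar
coordinates $x=r\omega$. Constants may depend on the potentials and their
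velocities. They never depend on the solution or on the parameter $S$, and they
depend on the parameter $T$ only when written $C_{T}$.

\subsection*{Organization}

Section \ref{sec:prelim} recalls the results we quote and treats one stationary
potential. Section \ref{sec:slanted} contains three elementary estimates with
the moving weights. We prove \eqref{eq:goal} in Section \ref{sec:weighted} and
deduce the main results in Section \ref{sec:stri}. Section \ref{sec:scat} is
devoted to scattering.

\section{Preliminaries}\label{sec:prelim}

\subsection{The free wave equation}

\begin{thm}[\cite{GV,KT,MNNO}]\label{thm:free}
We have $\|u_{0}\|_{L_{t}^{p}L_{x}^{q}}\lesssim_{p}\cE$ for $p>2$ and
$\frac1p+\frac3q=\frac12$. We also have
$\|u_{0}\|_{L_{t}^{2}L_{r}^{\infty}L_{\omega}^{p}}\lesssim_{p}\cE$ for
$1\leq p<\infty$.
\end{thm}

Let $K(t)=A^{-1}\sin(tA)$. By Kirchhoff's formula, the retarded solution
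operator is
\begin{equation}\label{eq:G}
GF(x,t)=\int_{-\infty}^{t}K(t-s)F(s)\,ds
=\frac{1}{4\pi}\int_{\R^{3}}\frac{F(x-z,t-|z|)}{|z|}\,dz.
\end{equation}
Its adjoint $G^{*}$ is given by the last integral with $t+|z|$ in place of
$t-|z|$. Duhamel's formula for \eqref{eq:main} reads
\begin{equation}\label{eq:duhamel}
u=u_{0}-G(\one_{t>0}Wu)\qquad\text{for }t>0.
\end{equation}
The operator $G$ is convolution with the positive, Lorentz invariant measure
$\frac{1}{2\pi}\one_{t>0}\,\delta(t^{2}-|x|^{2})$. The change of variables
\eqref{eq:frame} preserves Lebesgue measure. Hence $G$ and $G^{*}$ are given by
the same formulas in each of the frames $(y_{j},\tau_{j})$.

\subsection{Wave equations with stationary potentials}

In this subsection $H$ is one of the operators $H_{j}$. We write
$P_{b}=P_{b}(H)$, $P_{c}=I-P_{b}$ and $\rho(y)=\jb{y}^{-\alpha/2}$.

\begin{thm}[Limiting absorption principle, \cite{Kato1,Ag,JK}]\label{thm:lap}
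Under the assumptions of Definition \ref{def:model}, $H$ has finitely many
eigenvalues counted with multiplicity. They are negative, and the eigenfunctions
decay exponentially. Moreover,
\begin{equation}\label{eq:lap}
\sup_{\zeta\in\mathbb{C}\setminus[0,\infty)}
\big\|\rho\,(H-\zeta)^{-1}P_{c}\,\rho\big\|_{L^{2}\to L^{2}}<\infty,
\end{equation}
where the resolvent is taken on the range of $P_{c}$.
\end{thm}

Positive eigenvalues are excluded in \cite{Kato1}, and positive energies are
treated in \cite{Ag}. The limits $\zeta\to0$ and $\zeta\to\infty$ are covered by
\cite{JK}. For the discrete spectrum see \cite[Chapter XIII]{ReS}. The decay of
the eigenfunctions implies
\begin{equation}\label{eq:Pb}
\|P_{b}\psi\|_{L^{2}}\lesssim\|\rho\psi\|_{L^{2}}.
\end{equation}

\begin{lem}\label{lem:one}
Let $S\geq1$. Suppose that $\partial_{\tau\tau}h+Hh=\Phi$ for $0<\tau<S$, with
zero data at $\tau=0$ and $\rho^{-1}\Phi\in L^{2}((0,S),L^{2})$. Then
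\[
\|\rho h\|_{L^{2}((0,S),L^{2})}\lesssim
\|\rho^{-1}\Phi\|_{L^{2}((0,S),L^{2})}+\|P_{b}h\|_{L^{2}((S-1,S),L^{2})}.
\]
\end{lem}

\begin{proof}
Extend $\Phi$ by zero outside $(0,S)$, and let $h$ be the corresponding solution
for all $\tau\in\R$. Then $P_{c}h$ vanishes for $\tau<0$ and grows at most
linearly in $L^{2}$. For $\epsilon>0$ and $\kappa\in\R+i\epsilon$ we have
$\kappa^{2}\notin[0,\infty)$ and
\[
\int e^{i\kappa\tau}P_{c}h(\tau)\,d\tau
=(H-\kappa^{2})^{-1}P_{c}\int e^{i\kappa\tau}\Phi(\tau)\,d\tau.
\]
Plancherel's theorem and \eqref{eq:lap} give
$\|e^{-\epsilon\tau}\rho P_{c}h\|_{L_{\tau,y}^{2}}
\lesssim\|\rho^{-1}\Phi\|_{L_{\tau,y}^{2}}$, uniformly in $\epsilon$.
Letting $\epsilon\to0$ bounds the continuous part.

Now let $H\phi=-\lambda^{2}\phi$ with $\lambda>0$ and $\|\phi\|_{L^{2}}=1$. Put
$b=\jb{h,\phi}$ and $\beta=\jb{\Phi,\phi}$, so that $b''-\lambda^{2}b=\beta$.
Since $2\sinh(\lambda\tau)\one_{\tau>0}=e^{\lambda\tau}-e^{-\lambda|\tau|}$,
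\[
b(\tau)=\int_{0}^{\tau}\frac{\sinh\lambda(\tau-s)}{\lambda}\beta(s)\,ds
=ce^{\lambda\tau}-\eta(\tau),\qquad
\eta=\frac{1}{2\lambda}e^{-\lambda|\cdot|}*\beta,
\]
for some constant $c$. Young's inequality gives
$\|\eta\|_{L^{2}(\R)}\leq\lambda^{-2}\|\beta\|_{L^{2}}$. Also
$\|e^{\lambda\tau}\|_{L^{2}(0,S)}\lesssim\|e^{\lambda\tau}\|_{L^{2}(S-1,S)}$.
Therefore
\[
\|b\|_{L^{2}(0,S)}\lesssim\|b+\eta\|_{L^{2}(S-1,S)}+\|\eta\|_{L^{2}}
\lesssim\|b\|_{L^{2}(S-1,S)}+\|\Phi\|_{L_{\tau,y}^{2}}.
\]
Summing over the finitely many bound states finishes the proof.
\end{proof}

\section{Estimates along Slanted Lines}\label{sec:slanted}

\subsection{Free waves}

The first lemma is known from \cite{Chen,ChenM}. We include a direct proof.

\begin{lem}\label{lem:line}
For $|\mu|<1$ we have
$\sup_{x}\int_{\R}|u_{0}(x+\mu t,t)|^{2}\,dt\lesssim_{\mu}\cE^{2}$.
In particular, $\int w_{j}|u_{0}|^{2}\lesssim\cE^{2}$ for each $j$.
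\end{lem}

\begin{proof}
The wave $u_{0}$ is a sum of two terms $e^{\pm itA}\psi$ with
$\|\psi\|_{\dot{H}^{1}}\lesssim\cE$, and by density we may take $\psi$ to be a
Schwartz function. In polar coordinates,
\[
(e^{\pm itA}\psi)(x+\mu t)=c\int_{\mathbb{S}^{2}}\int_{0}^{\infty}
e^{itr(\mu\cdot\omega\pm1)}e^{irx\cdot\omega}
\hat{\psi}(r\omega)\,r^{2}\,drd\omega.
\]
Since $|\mu\cdot\omega\pm1|\geq1-|\mu|$, Plancherel's theorem bounds the
$L_{t}^{2}$ norm of the inner integral by
$C_{\mu}\|r^{2}\hat{\psi}(r\omega)\|_{L^{2}(dr)}$. By Cauchy--Schwarz, the
integral of this over $\omega$ is at most $C_{\mu}\|\psi\|_{\dot{H}^{1}}$. For
the second claim, take $\mu=v_{j}$ and integrate against
$\jb{x}^{-\alpha}\in L^{1}(\R^{3})$.
\end{proof}

\subsection{Interaction of two potentials}

\begin{lem}\label{lem:inter}
For all $j,k$ and all measurable functions $U$,
\begin{equation}\label{eq:inter1}
\int w_{j}|G(W_{k}U)|^{2}\lesssim\int w|U|^{2}.
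\end{equation}
If $j\neq k$, then
\begin{equation}\label{eq:inter2}
\int w_{j}|G(W_{k}U)|^{2}\lesssim\int\jb{t}^{-1}w|U|^{2}.
\end{equation}
\end{lem}

\begin{proof}
In the $j$th frame, $w_{j}$ does not depend on time. Since $\alpha>3$,
\[
Gw_{j}=G^{*}w_{j}=\frac{1}{4\pi}\int_{\R^{3}}
\frac{\jb{y_{j}-z}^{-\alpha}}{|z|}\,dz\lesssim\jb{y_{j}}^{-1}.
\]
As the kernel of $G$ is positive, Cauchy--Schwarz gives
\[
|G(W_{k}U)|^{2}\lesssim Gw_{k}\cdot G(w_{k}|U|^{2})\lesssim G(w_{k}|U|^{2}).
\]
Consequently
\[
\int w_{j}|G(W_{k}U)|^{2}\lesssim\int(G^{*}w_{j})\,w_{k}|U|^{2}
\lesssim\int\jb{y_{j}}^{-1}\jb{y_{k}}^{-\alpha}|U|^{2},
\]
and \eqref{eq:inter1} follows. If $j\neq k$, then
$|y_{j}|+|y_{k}|\geq|v_{j}-v_{k}||t|$, so
\[
\jb{y_{j}}^{-1}\jb{y_{k}}^{-\alpha}
\leq\max\big(\jb{y_{j}},\jb{y_{k}}\big)^{-1}
\min\big(\jb{y_{j}},\jb{y_{k}}\big)^{-\alpha}
\lesssim\jb{t}^{-1}w.\qedhere
\]
\end{proof}

\subsection{The exterior of a light cone}

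For $T\geq1$ define
\[
\Gamma_{T}=\{t>|x|+T\},\qquad D_{T}=\{|t|\leq|x|+T\}.
\]
We record three facts, each a consequence of the triangle inequality.
\begin{enumerate}
\item[(a)] A backward light ray that starts outside $\Gamma_{T}$ never enters
$\Gamma_{T}$.
\item[(b)] On $\Gamma_{T}$ we have $\tau_{j}\geq(1-|v_{j}|)t>0$. Hence
$\Gamma_{T}\cap\{\tau_{j}<S\}$ is bounded.
\item[(c)] If $\tau_{j}>0$, then $t>-|x|$. Hence
$\{\tau_{j}>0\}\subset\Gamma_{T}\cup D_{T}$.
\end{enumerate}

\begin{lem}\label{lem:ext}
Every solution of \eqref{eq:main} satisfies
$\int_{D_{T}}w|u|^{2}\leq C_{T}\cE^{2}$.
\end{lem}

\begin{proof}
By time reversal it suffices to consider $t>0$. Let $\chi$ be the indicator
function of $D_{T}\cap\{t>0\}$. On this set $|x-v_{j}t|\geq(1-|v_{j}|)t-T$, so
\[
\|\chi w(t)\|_{L_{x}^{3}}\leq C_{T}\jb{t}^{1-\alpha},\qquad
\|\chi w(t)\|_{L_{x}^{3/2}}\leq C_{T}\jb{t}^{2-\alpha}.
\]
Both bounds are integrable in $t$. By \eqref{eq:duhamel} and (a), we have
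$\chi u=\chi\,(u_{0}-G(\chi Wu))$. The Sobolev, energy and H\"older inequalities
give
\[
\|\chi u(t)\|_{L^{6}}\lesssim\cE
+\int_{0}^{t}\|\chi w(s)\|_{L^{3}}\|\chi u(s)\|_{L^{6}}\,ds.
\]
By Gr\"onwall's inequality, $\|\chi u(t)\|_{L^{6}}\leq C_{T}\cE$ for all $t>0$.
Hence
\[
\int\chi w|u|^{2}\leq\int_{0}^{\infty}
\|\chi w(t)\|_{L^{3/2}}\|\chi u(t)\|_{L^{6}}^{2}\,dt\leq C_{T}\cE^{2}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:defined}
A solution is locally square integrable in space-time. By (b), (c) and Lemma
\ref{lem:ext}, $w_{j}|u|^{2}$ is therefore integrable on every slab
$0<\tau_{j}<S$. In view of \eqref{eq:Pb}, $P_{b}(H_{j})u^{(j)}(\tau)$ is well
defined for almost every $\tau>0$.
\end{rem}

\section{The Weighted Estimate}\label{sec:weighted}

The next theorem is the heart of the proof. It holds for all solutions, whether
or not they are scattering states.

\begin{thm}\label{thm:two}
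There is $T\geq1$ such that, for every solution of \eqref{eq:main} and every
$S\geq1$,
\[
\int_{\Gamma_{T}\cap\{\min_{j}\tau_{j}<S\}}w|u|^{2}\lesssim\cE^{2}
+\sum_{j=1}^{m}\int_{S-1}^{S}
\big\|P_{b}(H_{j})u^{(j)}(\tau)\big\|_{L^{2}}^{2}\,d\tau.
\]
\end{thm}

\begin{proof}
We choose $T$ at the end. Write $\Gamma=\Gamma_{T}$, $D=D_{T}$ and
$\Omega=\Gamma\cap\{\min_{j}\tau_{j}<S\}$, and set
\[
N^{2}=\int_{\Omega}w|u|^{2},\qquad
\|F\|_{j}^{2}=\int_{0<\tau_{j}<S}w_{j}|F|^{2},\qquad
B_{j}=\big\|P_{b}(H_{j})u^{(j)}\big\|_{L^{2}((S-1,S),L^{2})}.
\]
By (b) the set $\Omega$ is bounded, so $N<\infty$.

At a point of $\Omega$, choose $j$ with the smallest $\tau_{j}$. Then
$0<\tau_{j}<S$. All the proper times are positive there, so by
\eqref{eq:interval} the same $j$ has the smallest $|y_{j}|$. Thus $w=w_{j}$ at
that point. It follows that
\begin{equation}\label{eq:cover}
N\leq\sum_{j}\|u\|_{j}.
\end{equation}
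For each $j$ we decompose
\[
u=h_{j}+r_{j},\qquad h_{j}:=-G(\one_{\Gamma}W_{j}u).
\]
By (a), $h_{j}$ vanishes outside $\Gamma$.

\smallskip

\emph{Step 1: the remainder.} We claim that
\begin{equation}\label{eq:rj}
\|r_{j}\|_{j}\leq C_{T}\cE+CT^{-1/2}N.
\end{equation}
By (c), the part of the slab $0<\tau_{j}<S$ outside $\Gamma$ lies in $D$. There
$r_{j}=u$, so this part contributes at most $C_{T}\cE$ by Lemma \ref{lem:ext}.
Inside $\Gamma$, formula \eqref{eq:duhamel} gives
\[
r_{j}=u_{0}-G(\one_{D\cap\{t>0\}}Wu)-\sum_{k\neq j}G(\one_{\Gamma}W_{k}u).
\]
The first term contributes $C\cE$ by Lemma \ref{lem:line}. The second
contributes $C_{T}\cE$ by \eqref{eq:inter1} and Lemma \ref{lem:ext}. Since
$\tau_{j}$ decreases along backward light rays, we may replace $\one_{\Gamma}$
by $\one_{\Omega}$ in the last sum at all points where $\tau_{j}<S$. As $t>T$ on
$\Omega$, \eqref{eq:inter2} bounds the contribution of this sum by $CT^{-1/2}N$.
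This proves \eqref{eq:rj}.

\smallskip

\emph{Step 2: the emitted wave.} We work in the coordinates $(y_{j},\tau_{j})$.
By (b), the source $\one_{\Gamma}W_{j}u$ vanishes for $\tau_{j}\leq0$ and is
square integrable on the slab $0<\tau_{j}<S$. By \eqref{eq:G} in this frame,
$h_{j}$ is the finite energy solution of
$(\partial_{\tau\tau}-\Delta)h_{j}=-\one_{\Gamma}W_{j}u$ with zero data at
$\tau_{j}=0$. Adding $W_{j}h_{j}=\one_{\Gamma}W_{j}h_{j}$ to both sides, we
obtain
\[
(\partial_{\tau\tau}+H_{j})h_{j}=-\one_{\Gamma}W_{j}r_{j}.
\]
We apply Lemma \ref{lem:one}, noting that $|W_{j}|\lesssim w_{j}=\rho^{2}$. Then
we use $h_{j}=u-r_{j}$ and \eqref{eq:Pb}. This gives
\begin{equation}\label{eq:hj}
\|h_{j}\|_{j}\lesssim\|r_{j}\|_{j}
+\|P_{b}(H_{j})h_{j}\|_{L^{2}((S-1,S),L^{2})}
\lesssim\|r_{j}\|_{j}+B_{j}.
\end{equation}

\smallskip

\emph{Step 3: absorption.} By \eqref{eq:cover}, \eqref{eq:rj} and \eqref{eq:hj},
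\[
N\leq C_{T}\cE+CT^{-1/2}N+C\sum_{j}B_{j},
\]
where $C$ does not depend on $T$ or $S$. Fix $T$ with $CT^{-1/2}\leq\frac12$.
Since $N$ is finite, the theorem follows.
\end{proof}

\begin{cor}\label{cor:weight}
Every scattering state satisfies \eqref{eq:goal}.
\end{cor}

\begin{proof}
Let $S\to\infty$ in Theorem \ref{thm:two}. The last term tends to zero by
Definition \ref{def:scat}, and the region of integration increases to
$\Gamma_{T}$. The rest of the half-space $t>0$ is covered by Lemma
\ref{lem:ext}.
\end{proof}

\section{Strichartz Estimates and Energy Bound}\label{sec:stri}

From now on $u$ is a scattering state. Put $F_{k}=\one_{t>0}W_{k}u$. By
\eqref{eq:duhamel} and Corollary \ref{cor:weight},
\begin{equation}\label{eq:source}
u-u_{0}=-\sum_{k}GF_{k}\quad\text{for }t>0,\qquad
\big\|\jb{x-v_{k}t}^{\alpha/2}F_{k}\big\|_{L_{t,x}^{2}}\lesssim\cE.
\end{equation}
What remains concerns only the free propagator. Some of the bounds we need have
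time exponent $2$ on both sides, where the Christ--Kiselev lemma does not apply,
so we argue directly.

\subsection{Energy and local energy decay}

\begin{lem}\label{lem:huy}
Let $|\mu|,|v|<1$ and $\sigma>\frac12$, and write
$\|F\|_{*}=\|\jb{x-vt}^{\alpha/2}F\|_{L_{t,x}^{2}}$. Suppose that $F$ vanishes
for $t<0$, and let $I$ be any time interval. Then
\begin{align}
\big\|\jb{x-\mu t}^{-\sigma}e^{\pm itA}\psi\big\|_{L_{t,x}^{2}}
&\lesssim\|\psi\|_{L^{2}},\label{eq:led0}\\
\sup_{t}\Big\|\int_{I}\partial K(t-s)F(s)\,ds\Big\|_{L_{x}^{2}}
&\lesssim\|\one_{I}F\|_{*},\label{eq:dual}\\
\big\|\jb{x-\mu t}^{-\sigma}\partial GF\big\|_{L_{t,x}^{2}}
&\lesssim\|F\|_{*}.\label{eq:led1}
\end{align}
The constants depend only on $\mu$, $v$, $\sigma$ and $\alpha$.
\end{lem}

\begin{proof}
For $R\geq1$, let $Q_{t}$ be the ball $\{|x-\mu t|<R\}$, and let
$\chi_{t}(z,s)$ be the indicator function of the set
$\big||z-\mu t|-|t-s|\big|<R$. The kernel of $\partial K(t-s)$ is supported
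where $|x-z|=|t-s|$. Hence
\begin{equation}\label{eq:huy}
\partial K(t-s)\psi=\partial K(t-s)\big(\chi_{t}(\cdot,s)\psi\big)
\quad\text{on }Q_{t}.
\end{equation}
On each of the half-lines $t>s$ and $t<s$, the function
$t\mapsto|t-s|-|z-\mu t|$ is monotone with slope at least $1-|\mu|$ in absolute
value. Therefore
\begin{equation}\label{eq:overlap}
\int_{\R}\chi_{t}(z,s)\,dt\leq\frac{4R}{1-|\mu|}
\qquad\text{for all }(z,s).
\end{equation}

By \eqref{eq:huy}, conservation of energy and \eqref{eq:overlap},
\[
\int_{\R}\|\partial K(t)\psi\|_{L^{2}(Q_{t})}^{2}\,dt
\leq\int_{\R}\|\chi_{t}(\cdot,0)\psi\|_{L^{2}}^{2}\,dt
\lesssim R\|\psi\|_{L^{2}}^{2}.
\]
Multiplying by $R^{-2\sigma}$ and summing over $R=1,2,4,\dots$ gives
\eqref{eq:led0} with $\partial K(t)$ in place of $e^{\pm itA}$. This implies
\eqref{eq:led0}, because $\cos(tA)=\partial_{t}K(t)$ and
$\sin(tA)=-\sum_{l}\partial_{l}K(t)\,\partial_{l}A^{-1}$.

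The dual of \eqref{eq:led0}, with $\mu=v$ and $\sigma=\frac\alpha2$, is
$\|\int e^{\mp isA}F(s)\,ds\|_{L^{2}}\lesssim\|F\|_{*}$. Each component of
$\partial K(t-s)$ is a combination of the operators $e^{\pm i(t-s)A}$ with
bounded Fourier multipliers. Applying the dual estimate to $\one_{I}F$ therefore
gives \eqref{eq:dual}.

Finally, $\partial GF(t)=\int_{0}^{t}\partial K(t-s)F(s)\,ds$. By
\eqref{eq:huy}, \eqref{eq:dual} and \eqref{eq:overlap},
\[
\int_{\R}\|\partial GF(t)\|_{L^{2}(Q_{t})}^{2}\,dt
\lesssim\int_{\R}\|\chi_{t}F\|_{*}^{2}\,dt\lesssim R\|F\|_{*}^{2}.
\]
The same dyadic summation gives \eqref{eq:led1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy} and Corollary \ref{cor:total}]
Each component of $\partial u_{0}$ is a sum of two terms $e^{\pm itA}\psi$ with
$\|\psi\|_{L^{2}}\lesssim\cE$. So $u_{0}$ obeys both estimates of the theorem,
by unitarity and \eqref{eq:led0}. The terms $GF_{k}$ in \eqref{eq:source} obey
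them by \eqref{eq:dual} and \eqref{eq:led1} with $v=v_{k}$. The corollary
follows from
$\int|W||u|^{2}\,dx\leq\|W(t)\|_{L^{3/2}}\|u(t)\|_{L^{6}}^{2}
\lesssim\|\nabla u(t)\|_{L^{2}}^{2}$.
\end{proof}

\subsection{Endpoint and Strichartz estimates}

\begin{proof}[Proof of Theorem \ref{thm:end}]
Fix $k$, write $v=v_{k}$, and set $U(\xi,s)=u(\xi+vs,s)$. Corollary
\ref{cor:weight} and Theorem \ref{thm:energy} give
\begin{equation}\label{eq:H1}
\int_{\R^{3}}\jb{\xi}^{-\alpha}\int_{0}^{\infty}
\big(|U|^{2}+|\partial_{s}U|^{2}\big)\,dsd\xi\lesssim\cE^{2}.
\end{equation}
We choose a representative of $U$ that is absolutely continuous in $s$ for
almost every $\xi$. Define
\[
M_{t}(\xi)=\sup_{s>0}\,\jb{t-s}^{-1}|U(\xi,s)|.
\]
The embedding $H^{1}(0,\infty)\subset L^{\infty}(0,\infty)$ yields
\[
M_{t}(\xi)^{2}\lesssim\int_{0}^{\infty}\jb{t-s}^{-2}
\big(|U|^{2}+|\partial_{s}U|^{2}\big)(\xi,s)\,ds.
\]
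Since $\jb{\cdot}^{-2}\in L^{1}(\R)$, it follows from \eqref{eq:H1} that
\begin{equation}\label{eq:M}
\int_{\R}\int_{\R^{3}}\jb{\xi}^{-\alpha}M_{t}(\xi)^{2}\,d\xi dt
\lesssim\cE^{2}.
\end{equation}

Now fix $(x,t)$, and put $\xi=x-z-v(t-|z|)$ in \eqref{eq:G}. Because $|v|<1$,
the map $z\mapsto\xi$ is a bi-Lipschitz bijection of $\R^{3}$, with constants
depending only on $v$. Also
$|F_{k}(x-z,t-|z|)|\lesssim\jb{\xi}^{-\alpha}\jb{z}M_{t}(\xi)$. By
Cauchy--Schwarz,
\begin{align*}
|GF_{k}(x,t)|^{2}
&\lesssim\int_{\R^{3}}\jb{\xi}^{-\alpha}\big(1+|z|^{-2}\big)\,dz
\cdot\int_{\R^{3}}\jb{\xi}^{-\alpha}M_{t}(\xi)^{2}\,dz\\
&\lesssim\int_{\R^{3}}\jb{\xi}^{-\alpha}M_{t}(\xi)^{2}\,d\xi.
\end{align*}
Here we used that $\alpha>3$ and that $|z|^{-2}$ is integrable near the origin.
The last expression does not depend on $x$. Thus \eqref{eq:M} gives
$\|GF_{k}\|_{L_{t}^{2}L_{x}^{\infty}}\lesssim\cE$, and \eqref{eq:trueend}
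follows from \eqref{eq:source}.

Both norms in \eqref{eq:ends} are dominated by the $L_{t}^{2}L_{x}^{\infty}$
norm, so $u-u_{0}$ satisfies \eqref{eq:ends}. So does $u_{0}$, by Theorem
\ref{thm:free} and Lemma \ref{lem:line}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stri}]
Theorem \ref{thm:energy} and the Sobolev inequality bound $u-u_{0}$ in
$L_{t}^{\infty}([0,\infty),L_{x}^{6})$ by $C\cE$. The relation between $p$ and
$q$ says that $\frac6q=1-\frac2p$. By H\"older's inequality and
\eqref{eq:trueend}, on the time interval $[0,\infty)$,
\[
\|u-u_{0}\|_{L_{t}^{p}L_{x}^{q}}
\leq\|u-u_{0}\|_{L_{t}^{2}L_{x}^{\infty}}^{2/p}
\|u-u_{0}\|_{L_{t}^{\infty}L_{x}^{6}}^{1-2/p}\lesssim\cE.
\]
Theorem \ref{thm:free} gives the same bound for $u_{0}$.
\end{proof}

\section{Scattering}\label{sec:scat}

We close by recovering \cite[Theorem 7.1]{Chen}.

\begin{thm}
For every scattering state $u$ there is a free wave $u_{+}$, with data in
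$\dot{H}^{1}\times L^{2}$, such that
$\|\partial(u-u_{+})(t)\|_{L^{2}}\to0$ as $t\to\infty$.
\end{thm}

\begin{proof}
Set
\[
u_{+}(t)=u_{0}(t)-\sum_{k}\int_{0}^{\infty}K(t-s)F_{k}(s)\,ds.
\]
By \eqref{eq:source} and \eqref{eq:dual}, the integrals converge in the energy
norm, so $u_{+}$ is a free wave of finite energy. For $t>0$ we have
$(u-u_{+})(t)=\sum_{k}\int_{t}^{\infty}K(t-s)F_{k}(s)\,ds$. Using
\eqref{eq:dual} again,
\[
\|\partial(u-u_{+})(t)\|_{L^{2}}\lesssim\sum_{k}
\big\|\jb{x-v_{k}s}^{\alpha/2}F_{k}\big\|_{L_{s}^{2}((t,\infty),L_{x}^{2})},
\]
which tends to zero as $t\to\infty$.
\end{proof}

\end{document}
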